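\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithmic}
\usepackage{algorithm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathcal{E}}
\newcommand{\famR}{\mathcal{R}}
\newcommand{\famB}{\mathcal{B}}
\newcommand{\famS}{\mathcal{S}}
\newcommand{\famP}{\mathcal{P}}
\newcommand{\famT}{\mathcal{T}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\mn}{\medskip\noindent}

\begin{document}

\title{Approximating Dominating Set in String Graphs\\ with Few Bends or Few Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A dominating set of a graph is a set of vertices that meets every closed neighborhood. Finding a dominating set of minimum weight is as hard to approximate as set cover, even in string graphs, the intersection graphs of curves in the plane. We show that the problem is much easier when the curves have few bends or the graph has small chromatic number:

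(i) We give a randomized $O(k\log k)$-approximation for $B_k$-VPG graphs, the intersection graphs of axis-parallel paths with at most $k$ bends. The ratio is constant for every fixed $k$. This settles the open cases $k=0$, which goes back to Katz, Mitchell and Nir (2005), and $k=1$. We also obtain a constant ratio for all rectangle overlap graphs.

(ii) The dependence on $k$ is optimal: for some $c>0$ and all large $k$, approximating the minimum weight within $ck\log k$ is NP-hard.

(iii) For string graphs of chromatic number at most $t$ we obtain the ratio $O(t\log t)$, and we show that a ratio linear in $t$ is unavoidable unless P${}={}$NP.

(iv) All the upper bounds are attained by a single algorithm, which alternates between solving a linear program and sampling from its solution. It is given only the weighted graph, and needs neither the curves nor a coloring.
\end{abstract}

\section{Introduction}

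\subsection{Background}

\paragraph{Hitting sets and dominating sets.}
\begin{definition}
Let $H=(V,\E)$ be a hypergraph with non-empty hyperedges and non-negative rational weights $w_v$, $v\in V$. A \emph{hitting set} is a subset of $V$ that meets every hyperedge. A \emph{fractional hitting set} is a vector $x\in\mathbb{R}_{\ge0}^V$ such that $x(e):=\sum_{v\in e}x_v\ge1$ for all $e\in\E$; its weight is $w\cdot x$. The minimum weights of a hitting set and of a fractional hitting set are denoted by $\tau(H)$ and $\tau^*(H)$.

A \emph{dominating set} of a graph $G$ is a hitting set of its \emph{closed neighborhood hypergraph}, which has one hyperedge $N[v]$ for each vertex $v$. The two minima for this hypergraph are denoted by $\gamma(G)$ and $\gamma^*(G)$.
\end{definition}

The greedy algorithm approximates $\gamma(G)$ within $O(\log n)$ on graphs with $n$ vertices. This is the best possible order already for bipartite graphs and for split graphs~\cite{CC08}.

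\paragraph{Domination in geometrically defined graphs.}
Better ratios are available when a hypergraph has few small traces, a property known as low \emph{shallow-cell complexity}. The main tool is the quasi-uniform sampling of Varadarajan~\cite{Var10} and of Chan, Grant, K\"onemann and Sharpe~\cite{CGKS12}. Aronov, Donakonda, Ezra and Pinchasi~\cite{ADEP21} used it to obtain a constant ratio for intersection graphs of pseudo-disks. Butman, Hermelin, Lewenstein and Rawitz~\cite{BHLR10} obtained the ratio $t^2$ for unions of $t$ intervals on a line. Chekuri and Inamdar~\cite{CI19} improved it to $O(t\log t)$, extended it to unions of $t$ pseudo-disks, and observed that the ratio $t-1-\epsilon$ is NP-hard to attain.

\paragraph{String graphs.}
Every split graph is a string graph, so the logarithmic ratio cannot be improved for arbitrary curves (see~\cite{CDM22}). Curves of a simple shape are not covered by the results above either: two thin regions that cross each other are not pseudo-disks, and $n$ horizontal and vertical segments may have $\Omega(n^2)$ crossings.

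\paragraph{VPG graphs.}
Asinowski et al.~\cite{ACGLLS12} classified string graphs by their number of bends. A \emph{$B_k$-VPG graph} is the intersection graph of paths in the square grid, each having at most $k$ bends. The paths may touch, overlap, and cross several times. Every string graph is a $B_k$-VPG graph for some $k$. A closely related class is that of \emph{rectangle overlap graphs}, the intersection graphs of boundaries of axis-parallel rectangles.

The question of how well domination can be approximated for axis-parallel segments, that is, for $k=0$, goes back to Katz, Mitchell and Nir~\cite{KMN05}; see~\cite{CDM22}. Constant ratios have since been found under additional assumptions. Mehrabi~\cite{Meh17} treated one-bend paths in which every pair meets at most once and no endpoint lies on another path. Bandyapadhyay, Maheshwari, Mehrabi and Suri~\cite{BMMS19} treated one-bend paths whose bends lie on a diagonal line. Chakraborty, Das and Mukherjee~\cite{CDM22} obtained the ratio $18$ for axis-parallel unit segments, $O(k^4)$ for $k$-bend paths made of unit segments, $8$ for L-shapes that meet a vertical line, and $656$ for overlap graphs of rectangles that meet a line. Galby and Munaro~\cite{GM20} gave an approximation scheme when both the width of each path and the number of paths through each grid edge are bounded. They also recorded that no constant ratio was known for general $B_1$-VPG graphs. An approximation scheme for this class is unlikely, since it contains the circle graphs, where the problem is APX-hard~\cite{DP06}.

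\subsection{Our results}

By an \emph{$\alpha$-approximation} we mean a randomized polynomial-time algorithm that always returns a dominating set, of expected weight at most $\alpha\gamma^*(G)\le\alpha\gamma(G)$. Its input is the abstract weighted graph. This is a real restriction, since recognizing $B_k$-VPG graphs is NP-complete for every fixed $k$~\cite{CJKV12,Kra94}. Logarithms are to base $2$, and all constants hidden in the $O$-notation are absolute.

\subsubsection{VPG graphs and unions of segments}

Our first theorem removes all the additional assumptions listed above, allows weights, and determines the best possible dependence on $k$.

\begin{theorem}\label{thm:vpg}
\begin{enumerate}
\item For every $k\ge0$, there is an $O((k+1)\log(k+2))$-approximation for minimum weight dominating set in $B_k$-VPG graphs.
\item There is a constant $c>0$ such that, for all sufficiently large $k$, it is NP-hard to approximate the minimum weight of a dominating set in a $B_k$-VPG graph within $ck\log k$, even if the paths are given.
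\end{enumerate}
\end{theorem}

The upper bound does not require the objects to be connected, and it extends to more than two directions.

\begin{theorem}\label{thm:segments}
Consider intersection graphs of objects, each of which is a union of at most $m$ closed segments, where the segments use at most $d$ directions in total. There is an $O(dm\log(2dm))$-approximation for minimum weight dominating set in these graphs. In particular, there is an $O(1)$-approximation for rectangle overlap graphs.
\end{theorem}

\subsubsection{String graphs with small chromatic number}

In general graphs a small chromatic number does not help, as the bipartite case shows. In string graphs it does, however complicated the curves are.

\begin{theorem}\label{thm:chi}
For every $t\ge2$, there is an $O(t\log t)$-approximation for minimum weight dominating set in string graphs with chromatic number at most $t$. For $t\ge6$, approximating the minimum weight in these graphs within $(t-3)/2$ is NP-hard.
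\end{theorem}

\subsubsection{Hitting sets in string hypergraphs}

The three upper bounds follow from one statement about hypergraphs. Throughout, a \emph{curve} is a simple polygonal arc. It is well known that every string graph can be represented by such curves.

\begin{definition}\label{def:pq}
Let $p,q\ge1$. A hypergraph $H=(V,\E)$ is a \emph{$(p,q)$-string hypergraph} if there are a finite family $\famR$ of pairwise disjoint \emph{red} curves and a finite family $\famB$ of pairwise disjoint \emph{blue} curves such that:
\begin{enumerate}
\item Each red curve is owned by one vertex, and each vertex owns at most $p$ curves.
\item Each blue curve is owned by one hyperedge, and each hyperedge owns at most $q$ curves.
\item We have $v\in e$ if and only if some curve owned by $v$ meets some curve owned by $e$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:hyper}
There is a randomized polynomial-time algorithm that receives a weighted hypergraph $H$, and nothing else, and returns a hitting set. If $H$ is a $(p,q)$-string hypergraph, then the expected weight of this set is $O(q\log(2pq))\cdot\tau^*(H)$.
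\end{theorem}

The closest earlier work is~\cite{CI19}. As there and in~\cite{BHLR10}, we regard a hyperedge as a union of a few simple blocks, one of which carries a large share of the fractional solution. If the curves are given, the ratio in Theorem~\ref{thm:hyper} can also be obtained by selecting that block and applying~\cite{CGKS12} together with Lemma~\ref{lem:count} below. Without the curves the blocks are unknown, so we use them only in the analysis: we prove that one random sample halves the value of the linear program, in expectation.

This proof combines the ordering argument of~\cite{Var10,CGKS12} with double sampling, as in the $\epsilon$-net theorem~\cite{HW87}. Solving a linear program again after each sample was used for Steiner trees in~\cite{BGRS13}, and other simple sampling algorithms for unweighted hitting sets appear in~\cite{AS23,Mus19}. The geometric input is a planarity lemma for two families of disjoint curves. Keller, Rok and Smorodinsky~\cite{KRS21} used this lemma for conflict-free coloring, after splitting the strings into such families according to direction or color class. We split them in the same way.

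\medskip Table~\ref{tab:results} compares the new ratios with the earlier ones.

\begin{table}[ht]
\begin{center}
\small
\begin{tabular}{llll}
\hline
Class & Earlier ratio & New ratio & Source\\
\hline
$B_0$-VPG & $18$ for unit segments~\cite{CDM22} & $O(1)$ & Thm.~\ref{thm:vpg}\\
$B_1$-VPG & $O(1)$ for subclasses~\cite{BMMS19,CDM22,Meh17} & $O(1)$ & Thm.~\ref{thm:vpg}\\
$B_k$-VPG & $O(k^4)$ for unit segments~\cite{CDM22} & $\Theta(k\log k)$ & Thm.~\ref{thm:vpg}\\
Rectangle overlap & $656$ if stabbed by a line~\cite{CDM22} & $O(1)$ & Thm.~\ref{thm:segments}\\
Strings with $\chi\le t$ & $O(\log n)$ (greedy) & $\Omega(t)$, $O(t\log t)$ & Thm.~\ref{thm:chi}\\
\hline
\end{tabular}
\caption{Approximation ratios for dominating set. The cited ratios are for unit weights and the new ones for arbitrary weights. Lower bounds are NP-hardness results.}\label{tab:results}
\end{center}
\end{table}

\paragraph{Organization of the paper.}
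Section~\ref{sec:prelim} collects the tools we need. Theorem~\ref{thm:hyper} is proved in Section~\ref{sec:hyper}, and Theorems~\ref{thm:vpg}--\ref{thm:chi} in Section~\ref{sec:graphs}. Section~\ref{sec:discussion} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

\mn\textbf{Traces.} The \emph{trace} of a set $B$ on a set $W$ is $B\cap W$. A family \emph{shatters} $W$ if every subset of $W$ is the trace of one of its members. By the Sauer--Shelah lemma~\cite{Sau72}, a family that shatters no set of size $5$ has at most $\sum_{i\le4}\binom{N}{i}$ distinct traces on any set of size $N$.

\mn\textbf{Blocks.} Fix curves for a $(p,q)$-string hypergraph. The \emph{block} of a blue curve $b$ is the set of vertices that own a red curve meeting $b$. Every hyperedge is therefore a union of at most $q$ blocks. For $W\subseteq V$, let $\famT(W)$ be the set of distinct non-empty traces of blocks on $W$. Deleting hyperedges, along with their curves, leaves a $(p,q)$-string hypergraph.

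\mn\textbf{Planarity of two disjoint families.} The following fact is standard; see~\cite[Section~2]{KRS21}. We include the short argument.

\begin{lemma}\label{lem:planar}
Let $\famR'$ and $\famB$ be two finite families of curves, each consisting of pairwise disjoint curves. Join two members of $\famR'$ by an edge if some member of $\famB$ meets both of them and no other member of $\famR'$. The resulting graph is planar.
\end{lemma}

\begin{proof}
For each edge $rr'$ choose a curve of $\famB$ that defines it, and a minimal subarc of that curve from $r$ to $r'$. The chosen subarcs are pairwise disjoint, and their interiors avoid all curves of $\famR'$. Together with $\famR'$ they form a plane graph. Contracting each curve of $\famR'$ gives the graph in the statement, up to subdivision of edges.
\end{proof}

\mn\textbf{Hardness of hitting set.} We use three known results. The first two are needed in the gap form in which they are proved.

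\begin{theorem}[Dinur, Guruswami, Khot and Regev~\cite{DGKR05}]\label{thm:dgkr}
For every $r\ge3$ and $\epsilon>0$, given a weighted $r$-uniform hypergraph $H$ and a number $a>0$, it is NP-hard to distinguish $\tau(H)\le a$ from $\tau(H)\ge(r-1-\epsilon)a$.
\end{theorem}

\begin{theorem}[Trevisan~\cite{Tre01}]\label{thm:trevisan}
For every sufficiently large $r$, given an unweighted hypergraph $H$ in which every vertex lies in at most $r$ hyperedges, and a number $b>0$, it is NP-hard to distinguish $\tau(H)\le b$ from $\tau(H)\ge(\ln r-O(\ln\ln r))\,b$.
\end{theorem}

In~\cite{Tre01} this is stated in the dual language, as set cover with sets of size at most $r$.

\begin{theorem}[Guruswami, Sachdeva and Saket~\cite{GSS15}]\label{thm:gss}
For every $r\ge4$ and $\epsilon>0$, it is NP-hard to approximate $\tau(H)$ within $\frac r2-1+\frac1{2r}-\epsilon$ for weighted $r$-uniform $r$-partite hypergraphs $H$, given with their partition.
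\end{theorem}

\section{Hitting sets in string hypergraphs}\label{sec:hyper}

This section proves Theorem~\ref{thm:hyper}. We first describe the algorithm and reduce its analysis to a single round. We then count traces of blocks, and use the count to analyze that round.

\subsection{The algorithm}

Let $x$ be a fractional hitting set and let $\rho\ge1$. A \emph{$\rho$-sample from $x$} is a random set $S\subseteq V$ that contains every vertex with $\rho x_v>1/2$, and contains each other vertex $v$ independently with probability $\rho x_v$. Its expected weight is at most $2\rho\,(w\cdot x)$. We write $H-S$ for the hypergraph on $V$ formed by the hyperedges of $H$ that are disjoint from $S$.

\begin{proposition}\label{prop:halve}
There is a constant $C$ with the following property. Let $H$ be a weighted $(p,q)$-string hypergraph, let $x$ be a fractional hitting set of $H$, and let $S$ be a $\rho$-sample from $x$, where $\rho\ge Cq\log(2pq)$. Then
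\[
\Ex\,[\tau^*(H-S)]\le\tfrac12\,w\cdot x .
\]
\end{proposition}

We postpone the proof to Section~\ref{sec:halve} and show how the theorem follows.

\begin{algorithm}[htb!]
\caption{Hit$(H,\rho)$: {\it find a hitting set of a hypergraph with $n$ vertices}.}\label{alg:hit}
\begin{algorithmic}[1]
\STATE $D\gets\emptyset$
\FOR{$i=1,\ldots,\lceil\log n\rceil$}
\STATE {\bf Solve:} $x\gets$ an optimal fractional hitting set of $H-D$
\STATE {\bf Sample:} add a $\rho$-sample from $x$ to $D$
\ENDFOR
\STATE $x\gets$ an optimal fractional hitting set of $H-D$
\STATE {\bf Finish:} return $D\cup\{v: x_v\ge1/n\}$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
We run Algorithm~\ref{alg:hit} for every power of two $\rho$ with $1\le\rho<2n$, and return the lightest result. This takes polynomial time. Every run returns a hitting set, since a hyperedge $e$ with $x(e)\ge1$ contains a vertex with $x_v\ge1/n$. It suffices to find one run whose expected weight is small. Put $\rho_0=Cq\log(2pq)$.

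\mn\emph{Case 1: $\rho_0\le n$.} Consider the run with $\rho_0\le\rho<2\rho_0$. Let $H_i$ be the hypergraph $H-D$ after $i$ rounds. It is a $(p,q)$-string hypergraph, so Proposition~\ref{prop:halve} and induction give $\Ex[\tau^*(H_i)]\le2^{-i}\tau^*(H)$. The samples have total expected weight at most $2\rho\sum_{i\ge0}2^{-i}\tau^*(H)=4\rho\,\tau^*(H)$. The last step adds weight at most $n\,\tau^*(H_{\lceil\log n\rceil})$, whose expectation is at most $\tau^*(H)$. The total is at most $(8\rho_0+1)\tau^*(H)$.

\mn\emph{Case 2: $\rho_0>n$.} Consider the run with $n\le\rho<2n$. Its first sample contains all vertices with $x_v\ge1/n$, so it hits every hyperedge, and no weight is added later. The expected weight is at most $2\rho\,\tau^*(H)\le4\rho_0\tau^*(H)$.
\end{proof}

\subsection{Counting small traces}

The hyperedges of a string hypergraph may have many small traces, but its blocks do not. The proof below is the usual combination of Clarkson--Shor sampling~\cite{CS89} with the Sauer--Shelah lemma, as used for pseudo-disks in~\cite{ADEP21}.

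\begin{lemma}\label{lem:count}
There is a constant $c_1$ such that, in every $(p,q)$-string hypergraph, for every $W\subseteq V$ and $j\ge1$, at most $c_1p^5j^4|W|$ members of $\famT(W)$ have size at most $j$.
\end{lemma}

\begin{proof}
For a blue curve $b$, let $R(b)$ be the set of red curves that meet it. For $\famR'\subseteq\famR$ and an integer $\ell\ge2$, let $\Gamma_\ell(\famR')$ be the graph on $\famR'$ in which two curves are adjacent if both belong to some set $R(b)\cap\famR'$ of size at most $\ell$. By Lemma~\ref{lem:planar}, $\Gamma_2(\famR')$ is planar for every $\famR'$.

\begin{claim}\label{cl:cs}
The graph $\Gamma_\ell(\famR')$ has at most $9\ell|\famR'|$ edges.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:cs}]
Form $\famR''$ by keeping each curve of $\famR'$ independently with probability $1/\ell$. Fix an edge of $\Gamma_\ell(\famR')$ and a set $R(b)\cap\famR'$ of size at most $\ell$ that contains it. With probability at least $\ell^{-2}(1-1/\ell)^{\ell-2}\ge1/(3\ell^2)$, the two ends of the edge are the only curves kept from this set, and then the edge belongs to $\Gamma_2(\famR'')$. That planar graph has at most $3|\famR''|$ edges, and $\Ex|\famR''|=|\famR'|/\ell$. Hence $\Gamma_\ell(\famR')$ has at most $3\ell^2\cdot3|\famR'|/\ell$ edges.
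\end{proof}

\begin{claim}\label{cl:red}
The number of distinct non-empty sets $R(b)\cap\famR'$ of size at most $\ell$ is $O(\ell^4|\famR'|)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:red}]
The subgraph of $\Gamma_\ell(\famR')$ induced by a subfamily $\famR''$ is contained in $\Gamma_\ell(\famR'')$. By Claim~\ref{cl:cs}, every such subgraph has a vertex of degree at most $18\ell$. We may thus order $\famR'$ so that each curve has at most $18\ell$ later neighbors. Each set that we are counting is a clique of $\Gamma_\ell(\famR')$. It is therefore contained in the set $A_r$ formed by its first curve $r$ and the later neighbors of $r$.

The sets $R(b)$ shatter no five red curves, since the graph $\Gamma_2$ on those curves would be $K_5$. As $|A_r|\le18\ell+1$, the Sauer--Shelah lemma shows that they have $O(\ell^4)$ traces on $A_r$. Summing over $r$ proves the claim.
\end{proof}

Now let $\famR'$ consist of the red curves owned by the vertices of $W$, so that $|\famR'|\le p|W|$. The trace of the block of $b$ on $W$ is determined by $R(b)\cap\famR'$. If this trace has size at most $j$, then $|R(b)\cap\famR'|\le pj$. The lemma follows from Claim~\ref{cl:red} with $\ell=\max\{2,pj\}$.
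\end{proof}

\subsection{One sample halves the linear program}\label{sec:halve}

We must exhibit a cheap fractional hitting set for the hyperedges that $S$ misses. Informally, we draw a second sample $S'$, which exists only in the analysis. A missed hyperedge is likely to contain a block with many vertices of $S'$ and none of $S$, and we mark the first of these vertices in a suitable order. The conditional probabilities of being marked then give a fractional hitting set. They are small on average, because $S$ and $S'$ are symmetric.

\begin{proof}[Proof of Proposition~\ref{prop:halve}]
Put
\[
s=\frac{\rho}{2q}\ge\frac C2\log(2pq),
\qquad
\delta=c_1p^5\sum_{j\ge s}j^52^{-j},
\]
where $j$ ranges over integers. We take $C\ge8$, so that $s\ge4$. The proof has five steps.

\mn\textbf{Step 1: A second sample.}
Let $V_0=\{v:\rho x_v\le1/2\}$ and $\pi_v=\rho x_v$. All vertices outside $V_0$ belong to $S$. Independently for each $v\in V_0$, put $v$ in $S$ with probability $\pi_v$, in $S'$ with probability $\pi_v$, and in neither set otherwise. Then $S$ is a $\rho$-sample from $x$. Let $U=(S\cap V_0)\cup S'$. We shall use two properties of this experiment:
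\begin{itemize}
\item[\textbf{a)}] Given $U$, each vertex of $U$ belongs to $S'$ independently with probability $1/2$.
\item[\textbf{b)}] Given $S$, each $v\in V_0\setminus S$ belongs to $S'$ independently with probability $\pi_v/(1-\pi_v)\ge\pi_v$.
\end{itemize}

\mn\textbf{Step 2: Ordering $U$.}
For $v\in W\subseteq V$, define
\[
\lambda(v,W)=\sum_{T\in\famT(W):\ v\in T,\ |T|\ge s}2^{-|T|}.
\]
By Lemma~\ref{lem:count},
\[
\sum_{v\in W}\lambda(v,W)=\sum_{T\in\famT(W):\ |T|\ge s}|T|\,2^{-|T|}
\le\sum_{j\ge s}c_1p^5j^4|W|\cdot j\,2^{-j}=\delta|W| .
\]
So every non-empty $W$ has a vertex $v$ with $\lambda(v,W)\le\delta$. By repeatedly removing such a vertex, we list $U$ as $u_1,\ldots,u_h$ so that
\[
\lambda(u_i,U_i)\le\delta\quad\text{for all }i,\qquad\text{where }U_i=\{u_i,\ldots,u_h\}.
\]
Ties are broken by a fixed order of $V$. The list therefore depends only on $U$, and not on how $U$ is divided between the two samples.

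\mn\textbf{Step 3: Marking.}
Call $u_i$ \emph{marked} if there is $T\in\famT(U_i)$ with $u_i\in T$, $|T|\ge s$ and $T\subseteq S'$. Vertices outside $U$ are not marked. By (a) and the union bound, given $U$, the vertex $u_i$ is marked with probability at most $\lambda(u_i,U_i)\le\delta$. Since $\Pr[v\in U]\le2\rho x_v$ for every $v\in V$, we obtain
\begin{equation}\label{eq:marked}
\Pr[v\text{ is marked}]\le2\rho\delta\,x_v .
\end{equation}

\mn\textbf{Step 4: A fractional hitting set of $H-S$.}
For each outcome of $S$, define
\[
y_v=2\Pr[v\text{ is marked}\mid S].
\]
Let $e$ be a hyperedge disjoint from $S$. Then $e\subseteq V_0\setminus S$. Since $x(e)\ge1$ and $e$ is a union of at most $q$ blocks, some block $B\subseteq e$ satisfies $x(B)\ge1/q$. By (b), given $S$, the variable $Z=|B\cap S'|$ is a sum of independent indicators with mean $\mu\ge\rho/q=2s$. Its variance is at most $\mu$, so Chebyshev's inequality gives
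\[
\Pr[Z<s\mid S]\le\Pr\bigl[\,|Z-\mu|>\mu/2\mid S\,\bigr]\le\frac4\mu\le\frac12 .
\]
Suppose that $Z\ge s$, and let $u_i$ be the first vertex of $B\cap U$ in the list. The set $T=B\cap U_i$ belongs to $\famT(U_i)$ and contains $u_i$. Moreover, $T=B\cap U=B\cap S'$, because $B$ is disjoint from $S$. Hence $u_i$ is marked.

Thus, given $S$, the hyperedge $e$ contains a marked vertex with probability at least $1/2$. It follows that $y(e)\ge1$, so $y$ is a fractional hitting set of $H-S$.

\mn\textbf{Step 5: The expected weight.}
By Step~4 and~\eqref{eq:marked},
\[
\Ex[\tau^*(H-S)]\le\Ex[w\cdot y]\le4\rho\delta\,(w\cdot x).
\]
Since $j^62^{-j/2}$ is summable, there is an absolute constant $c_2$ such that
\[
4\rho\delta=8qs\delta\le8c_1qp^5\sum_{j\ge s}j^62^{-j}\le c_2\,qp^5\,2^{-s/2}\le c_2\,qp^5(2pq)^{-C/4}.
\]
For a sufficiently large absolute constant $C$, the last expression is at most $1/2$ for all $p,q\ge1$. This proves the proposition.
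\end{proof}

\section{Dominating sets in string graphs}\label{sec:graphs}

The curves in Definition~\ref{def:pq} need not resemble a representation of the graph. We are free to draw different kinds of adjacency in different parts of the plane, and both applications below use this freedom.

\subsection{Unions of segments}

Theorem~\ref{thm:segments} is a consequence of Theorem~\ref{thm:hyper} and the next proposition. The only issue is that parallel segments may overlap.

\begin{proposition}\label{prop:segments}
Let $G$ be the intersection graph of non-empty objects, each a union of at most $m$ closed segments, where the segments use at most $d$ directions in total. Then the closed neighborhood hypergraph of $G$ is a $(t,t)$-string hypergraph with $t=(d+1)m$.
\end{proposition}

\begin{proof}
Call a pair $(\famS,\famS')$ of finite multisets of segments a \emph{panel} if the members of $\famS$ are parallel to one line and the members of $\famS'$ are parallel to a line of another direction. A point counts as a segment of any direction.

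\begin{claim}\label{cl:panel}
The members of $\famS$ can be replaced by pairwise disjoint red segments, and the members of $\famS'$ by pairwise disjoint blue segments, so that a red and a blue segment meet if and only if their originals do.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:panel}]
After an affine map, $\famS$ is horizontal and $\famS'$ is vertical. After an increasing change of each coordinate, all endpoints are integer points. Give every segment its own number $\epsilon\in(0,1/2)$, and make the replacements
\begin{align*}
[a_1,a_2]\times\{b\}&\ \longmapsto\ [a_1-\tfrac12,a_2+\tfrac12]\times\{b+\epsilon\},\\
\{a\}\times[b_1,b_2]&\ \longmapsto\ \{a+\epsilon\}\times[b_1-\tfrac12,b_2+\tfrac12].
\end{align*}
Segments of the same color now lie on distinct parallel lines. For an integer $a$, we have $a+\epsilon\in[a_1-\frac12,a_2+\frac12]$ exactly when $a\in[a_1,a_2]$, and likewise in the second coordinate. So the red--blue intersections are unchanged.
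\end{proof}

Let $\famS_i$ be the multiset of segments of direction $i$. Orient this direction, and let $\famP_i$ be the multiset of initial points of these segments. Two members of $\famS_i$ meet if and only if one of them contains the initial point of the other. We form the following panels:
\[
(\famS_i,\famS_j)\ \text{ for all ordered pairs } i\ne j,
\qquad
(\famS_i,\famP_i)\ \text{ and }\ (\famP_i,\famS_i)\ \text{ for all } i .
\]
Apply Claim~\ref{cl:panel} to each panel, and place the resulting drawings in pairwise disjoint disks. A red segment that comes from a segment of the object $v$, or from its initial point, is owned by $v$. A blue segment of the same origin is owned by $N[v]$.

Each original segment gives at most $(d-1)+2$ red segments and at most as many blue ones. A red segment of $u$ meets a blue segment of $N[v]$ if and only if the objects $u$ and $v$ intersect. This includes the case $u=v$, as a segment contains its own initial point. Hence the condition is equivalent to $u\in N[v]$.
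\end{proof}

Taking $d=2$ and $m=4$ gives the statement on rectangle overlap graphs. Taking $d=2$ and $m=k+1$ gives the first part of Theorem~\ref{thm:vpg}.

\subsection{The lower bound for VPG graphs}

We turn to the second part of Theorem~\ref{thm:vpg}.

\mn\textbf{Theorem~\ref{thm:vpg}(2).} There is a constant $c>0$ such that, for all sufficiently large $k$, it is NP-hard to approximate the minimum weight of a dominating set in a $B_k$-VPG graph within $ck\log k$, even if the paths are given.

\medskip
The factor $k$ comes from vertex cover in uniform hypergraphs, as in~\cite{CI19}, and the factor $\log k$ comes from set cover with small sets. A product construction multiplies the two gaps.

\begin{proof}
Let $r=\lfloor k/4\rfloor$. Apply the reductions of Theorem~\ref{thm:dgkr}, with $\epsilon=1/2$, and of Theorem~\ref{thm:trevisan} to the same instance of SAT. We obtain a weighted $r$-uniform hypergraph $H_1=(V_1,\E_1)$, an unweighted hypergraph $H_2=(V_2,\E_2)$ of maximum degree at most $r$, and numbers $a,b>0$. If the instance is satisfiable, then $\tau(H_1)\le a$ and $\tau(H_2)\le b$. Otherwise, for large $r$, we have $\tau(H_1)\ge ra/2$ and $\tau(H_2)\ge(b\ln r)/2$.

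\mn\textbf{Step 1: The product.}
Define $H$ on $V_1\times V_2$, where $(v,u)$ has the weight of $v$. For every $\{v_1,\ldots,v_r\}\in\E_1$ and every choice of $f_1,\ldots,f_r\in\E_2$, include the hyperedge
\[
(\{v_1\}\times f_1)\cup\cdots\cup(\{v_r\}\times f_r).
\]
As $r$ is fixed, $H$ has polynomial size.

\begin{claim}\label{cl:product}
$\tau(H)=\tau(H_1)\,\tau(H_2)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:product}]
The product of hitting sets of $H_1$ and $H_2$ is a hitting set of $H$, which gives one inequality. Conversely, let $D$ be a hitting set of $H$, and put $D_v=\{u:(v,u)\in D\}$. Let $A$ be the set of all $v\in V_1$ for which $D_v$ is a hitting set of $H_2$. If $\{v_1,\ldots,v_r\}\in\E_1$ were disjoint from $A$, we could choose each $f_i$ disjoint from $D_{v_i}$ and obtain a hyperedge of $H$ missed by $D$. So $A$ is a hitting set of $H_1$, and $D$ has weight at least $\sum_{v\in A}w_v|D_v|\ge\tau(H_1)\tau(H_2)$.
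\end{proof}

\mn\textbf{Step 2: The paths.}
List the sets $\{v\}\times f$, for $v\in V_1$ and $f\in\E_2$, as $B_1,\ldots,B_M$. Each vertex of $H$ lies in at most $r$ of them, and each hyperedge was defined as a union of $r$ of them.

The path of a vertex $z$ runs from $(0,1)$ to $(3M+2,1)$ along the line $y=1$, except that for each $i$ with $z\in B_i$ it makes the detour
\[
(3i,1),\ (3i,0),\ (3i+1,0),\ (3i+1,1).
\]
The path of a hyperedge is defined in the same way, reflected in the $x$-axis, with one detour for each of its $r$ sets $B_i$. Every path has at most $4r\le k$ bends. A vertex path and a hyperedge path meet if and only if they have detours with the same index, that is, if and only if the vertex lies in the hyperedge. Finally, add the segment $z_0$ from $(0,1)$ to $(0,2)$. It meets all vertex paths and no hyperedge path. Let $G$ be the intersection graph of all these paths.

\mn\textbf{Step 3: The weights.}
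Vertex paths keep their weights, $z_0$ has weight $0$, and each hyperedge path has weight larger than the total weight of $V(H)$. A hitting set of $H$ together with $z_0$ dominates $G$. An optimal dominating set therefore contains no hyperedge path, so its vertex paths form a hitting set of $H$. Thus $\gamma(G)=\tau(H)$.

By Claim~\ref{cl:product}, we have $\gamma(G)\le ab$ in the satisfiable case and $\gamma(G)\ge\frac14ab\,r\ln r$ in the other case. The gap is $\Omega(k\log k)$.
\end{proof}

\subsection{Bounding the ratio in terms of the chromatic number}

\mn\textbf{Theorem~\ref{thm:chi}.} For every $t\ge2$, there is an $O(t\log t)$-approximation for minimum weight dominating set in string graphs with chromatic number at most $t$. For $t\ge6$, approximating the minimum weight in these graphs within $(t-3)/2$ is NP-hard.

\begin{proof}
Fix a representation of $G$ by curves and a proper coloring with classes $V_1,\ldots,V_t$. For each ordered pair $i\ne j$, draw a separate copy of the curves of $V_i\cup V_j$, with $V_i$ red and $V_j$ blue. The red copies of $v$ are owned by $v$, and its blue copies by $N[v]$. For each $v$, also draw an isolated pair of crossing segments, a red one owned by $v$ and a blue one owned by $N[v]$. Curves of the same color are pairwise disjoint, and the red--blue intersections record exactly the relations $u\in N[v]$. So the closed neighborhood hypergraph is a $(t,t)$-string hypergraph, and Theorem~\ref{thm:hyper} gives the upper bound.

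For the lower bound, let $r=t-1$. Let $H$ be a weighted $r$-uniform $r$-partite hypergraph with hyperedges $e_1,\ldots,e_M$, and identify its vertices with distinct integers. For a vertex $v$ in the $i$-th part, let $g_v$ be the function on $[0,M]$ that is linear between consecutive integers and satisfies
\[
g_v(0)=v,\qquad g_v(j)=v-v_{i,j}\quad(1\le j\le M),
\]
where $v_{i,j}$ is the vertex of $e_j$ in the $i$-th part. Represent $v$ by the graph of $g_v$. Two functions from the same part differ by a non-zero constant, so their graphs are disjoint.

Represent $e_j$ by the segment $\{j\}\times[-\frac12,\frac12]$, which meets exactly the curves of the vertices of $e_j$. Add a segment $z_0$ on the line $x=0$ that meets all vertex curves. The vertical segments are pairwise disjoint, so the resulting string graph $G$ has chromatic number at most $r+1=t$. With weights chosen as in Step~3 above, $\gamma(G)=\tau(H)$. Theorem~\ref{thm:gss} with $\epsilon=1/(2r)$ gives hardness within $r/2-1=(t-3)/2$.
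\end{proof}

Theorem~\ref{thm:chi} applies to any class of string graphs whose chromatic number is bounded in terms of the clique number. An example is the class of \emph{outerstring graphs}, in which the curves lie in a half-plane and each has an endpoint on its boundary.

\begin{corollary}
For every fixed $\omega$, minimum weight dominating set has a constant-factor approximation in outerstring graphs with clique number at most $\omega$.
\end{corollary}

\begin{proof}
Rok and Walczak~\cite{RW19} proved that the chromatic number of these graphs is bounded by a function of $\omega$. Apply Theorem~\ref{thm:chi}.
\end{proof}

\section{Discussion}\label{sec:discussion}

For weighted domination in $B_k$-VPG graphs, Theorem~\ref{thm:vpg} determines the best ratio up to a constant factor, assuming that NP-hard problems have no randomized polynomial-time algorithms. Our reduction uses the weights in an essential way. Its hyperedge paths all intersect each other, so with unit weights one of them would dominate the rest. We do not know whether the unweighted problem admits a ratio of smaller order than $k\log k$.

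For string graphs with chromatic number $t$, a factor of $\log t$ separates the two bounds of Theorem~\ref{thm:chi}. The lower-bound construction has pairwise disjoint hyperedge curves, whereas the upper bound allows the curves to be dominated to come from all $t$ color classes. It would be interesting to know whether this additional freedom makes the problem harder.

Finally, our algorithm is randomized and its constants are large. Its analysis relies on blocks that the algorithm never sees, so the method of conditional expectations does not apply directly. Obtaining a small explicit ratio for $k=0$ and $k=1$ remains a natural goal, even when the paths are given.

\begin{thebibliography}{99}

\bibitem{AS23}
S.~Aarts and D.~B. Shmoys.
\newblock Hitting sets when the shallow cell complexity is small.
\newblock arXiv:2302.11637, 2023.

\bibitem{ADEP21}
B.~Aronov, A.~Donakonda, E.~Ezra, and R.~Pinchasi.
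\newblock On pseudo-disk hypergraphs.
\newblock {\em Comput. Geom.}, 92:101687, 2021.

\bibitem{ACGLLS12}
A.~Asinowski, E.~Cohen, M.~C. Golumbic, V.~Limouzy, M.~Lipshteyn, and M.~Stern.
\newblock Vertex intersection graphs of paths on a grid.
\newblock {\em J. Graph Algorithms Appl.}, 16(2):129--150, 2012.

\bibitem{BMMS19}
S.~Bandyapadhyay, A.~Maheshwari, S.~Mehrabi, and S.~Suri.
\newblock Approximating dominating set on intersection graphs of rectangles and L-frames.
\newblock {\em Comput. Geom.}, 82:32--44, 2019.

\bibitem{BHLR10}
A.~Butman, D.~Hermelin, M.~Lewenstein, and D.~Rawitz.
\newblock Optimization problems in multiple-interval graphs.
\newblock {\em ACM Trans. Algorithms}, 6(2), Article 40, 2010.

\bibitem{BGRS13}
J.~Byrka, F.~Grandoni, T.~Rothvo{\ss}, and L.~Sanit\`a.
\newblock Steiner tree approximation via iterative randomized rounding.
\newblock {\em J. ACM}, 60(1), Article 6, 2013.

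\bibitem{CDM22}
D.~Chakraborty, S.~Das, and J.~Mukherjee.
\newblock On dominating set of some subclasses of string graphs.
\newblock {\em Comput. Geom.}, 107:101884, 2022. See also arXiv:1809.09990.

\bibitem{CGKS12}
T.~M. Chan, E.~Grant, J.~K\"onemann, and M.~Sharpe.
\newblock Weighted capacitated, priority, and geometric set cover via improved quasi-uniform sampling.
\newblock In {\em Proc. SODA}, pages 1576--1585, 2012.

\bibitem{CJKV12}
S.~Chaplick, V.~Jel\'inek, J.~Kratochv\'il, and T.~Vysko\v{c}il.
\newblock Bend-bounded path intersection graphs: Sausages, noodles, and waffles on a grill.
\newblock In {\em Proc. WG}, pages 274--285, 2012.

\bibitem{CI19}
C.~Chekuri and T.~Inamdar.
\newblock Algorithms for intersection graphs of multiple intervals and pseudo disks.
\newblock arXiv:1911.01374, 2019.

\bibitem{CC08}
M.~Chleb\'ik and J.~Chleb\'ikov\'a.
\newblock Approximation hardness of dominating set problems in bounded degree graphs.
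\newblock {\em Inform. and Comput.}, 206(11):1264--1275, 2008.

\bibitem{CS89}
K.~L. Clarkson and P.~W. Shor.
\newblock Applications of random sampling in computational geometry, II.
\newblock {\em Discrete Comput. Geom.}, 4:387--421, 1989.

\bibitem{DP06}
M.~Damian and S.~V. Pemmaraju.
\newblock APX-hardness of domination problems in circle graphs.
\newblock {\em Inform. Process. Lett.}, 97(6):231--237, 2006.

\bibitem{DGKR05}
I.~Dinur, V.~Guruswami, S.~Khot, and O.~Regev.
\newblock A new multilayered PCP and the hardness of hypergraph vertex cover.
\newblock {\em SIAM J. Comput.}, 34(5):1129--1146, 2005.

\bibitem{GM20}
E.~Galby and A.~Munaro.
\newblock Approximating independent set and dominating set on VPG graphs.
\newblock arXiv:2004.07566, 2020.

\bibitem{GSS15}
V.~Guruswami, S.~Sachdeva, and R.~Saket.
\newblock Inapproximability of minimum vertex cover on $k$-uniform $k$-partite hypergraphs.
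\newblock {\em SIAM J. Discrete Math.}, 29(1):36--58, 2015.

\bibitem{HW87}
D.~Haussler and E.~Welzl.
\newblock $\epsilon$-nets and simplex range queries.
\newblock {\em Discrete Comput. Geom.}, 2:127--151, 1987.

\bibitem{KMN05}
M.~J. Katz, J.~S.~B. Mitchell, and Y.~Nir.
\newblock Orthogonal segment stabbing.
\newblock {\em Comput. Geom.}, 30(2):197--205, 2005.

\bibitem{KRS21}
C.~Keller, A.~Rok, and S.~Smorodinsky.
\newblock Conflict-free coloring of string graphs.
\newblock arXiv:1712.04524, 2017.

\bibitem{Kra94}
J.~Kratochv\'il.
\newblock A special planar satisfiability problem and a consequence of its NP-completeness.
\newblock {\em Discrete Appl. Math.}, 52(3):233--252, 1994.

\bibitem{Meh17}
S.~Mehrabi.
\newblock Approximating domination on intersection graphs of paths on a grid.
\newblock In {\em Proc. WAOA}, 2017. See also arXiv:1702.05633.

\bibitem{Mus19}
N.~H. Mustafa.
\newblock Computing optimal epsilon-nets is as easy as finding an unhit set.
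\newblock In {\em Proc. ICALP}, 2019.

\bibitem{RW19}
A.~Rok and B.~Walczak.
\newblock Outerstring graphs are $\chi$-bounded.
\newblock {\em SIAM J. Discrete Math.}, 33(4):2181--2199, 2019.

\bibitem{Sau72}
N.~Sauer.
\newblock On the density of families of sets.
\newblock {\em J. Combin. Theory Ser. A}, 13:145--147, 1972.

\bibitem{Tre01}
L.~Trevisan.
\newblock Non-approximability results for optimization problems on bounded degree instances.
\newblock In {\em Proc. STOC}, pages 453--461, 2001.

\bibitem{Var10}
K.~Varadarajan.
\newblock Weighted geometric set cover via quasi-uniform sampling.
\newblock In {\em Proc. STOC}, pages 641--648, 2010.

\end{thebibliography}

\end{document}
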